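\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\e}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the minimum number of cliques in graphs in which every $k$ vertices span a $t$-clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $t\ge2$ and let $k\to\infty$. We prove that the minimum density of $(t+1)$-cliques in a large graph in which every $k$ vertices span a $t$-clique is $k^{-\alpha+o(1)}$, where
\[
\alpha=t-1+\frac{t}{t-1}\Big(1+\frac12+\dots+\frac1{t-1}\Big).
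\]
This determines, for every $t$, the exponent in the first non-trivial case of a problem of Baumann and Briggs that generalises a 1962 problem of Erd\H os. For $t\ge3$, both disjoint unions of cliques and random graphs miss the minimum by a power of $k$.

More generally, we find the minimum number of $(t+1)$-cliques within a factor $k^{o(1)}$ for every order $n\ge16k^2$. This is a supersaturation theorem with the optimal exponent for the Erd\H os--Rogers problem. For $s$-cliques with $s\ge t+2$ we give bounds whose exponents agree asymptotically when $s/t\to1$ and when $s/t\to\infty$.
\end{abstract}

\section{Introduction}\label{se:Intro}

All graphs are finite and simple. We write $K_s$ for the \emph{$s$-clique} and $P(K_s,G)$ for the number of its copies in a graph $G$. Put $[m]:=\{0,\dots,m-1\}$ and $h_m:=1+\frac12+\dots+\frac1m$. An \emph{expansion} of a graph is obtained by replacing its vertices by disjoint (possibly empty) cliques and its edges by complete bipartite graphs.

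For $k\ge t\ge2$, let $\B_{k,t}$ be the family of $k$-vertex graphs without a $t$-clique. A graph is \emph{$\B_{k,t}$-free} if it has no induced subgraph in this family, that is, if every $k$ of its vertices span a $t$-clique. Following Bodn\'ar and Pikhurko~\cite{BP}, define
\[
\ER_s(n,\B_{k,t}):=\min\{P(K_s,G): G\text{ is a $\B_{k,t}$-free graph of order }n\}
\]
and $\er_s(\B_{k,t}):=\lim_{n\to\infty}\ER_s(n,\B_{k,t})/\binom ns$. The limit exists because, by averaging, the ratio is non-decreasing in $n$.

For $t=2$ this is the problem of Erd\H os~\cite{Erdos} on the fewest $s$-cliques in a graph with independence number less than $k$. The value of $\er_s(\B_{k,2})$ has been found for several small pairs $(s,k)$, mostly by flag algebras~\cite{BP,DHMNS,Goodman,PPSS,PV}. Nikiforov~\cite{Nikiforov} showed that, for $s\ge3$ and large $k$, disjoint unions of cliques are not optimal. In fact, for fixed $s$ we have $\er_s(\B_{k,2})=k^{-\binom s2+o(1)}$, and this exponent is attained by expansions of random graphs. Finer estimates, which also depend on $n$, are due to Bohman and Mubayi~\cite{BM} and Post~\cite{Post}.

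The problem for general $t$ was posed by Baumann and Briggs~\cite{BB}, who settled the case $s=2$. Bodn\'ar and Pikhurko~\cite{BP} determined $\er_s(\B_{k,t})$ in a number of further cases, all with $s\le8$ and $k\le7(t-1)$. We are interested in what happens when $s$ and $t$ are fixed and $k$ grows. There are two natural constructions. The disjoint union of $\lfloor (k-1)/(t-1)\rfloor$ equal cliques has $s$-clique density $\Theta(k^{1-s})$. For $s\le t$ this is easily seen to be optimal within a constant factor (Lemma~\ref{lm:Super}). Expansions of random graphs give density $k^{-s(s-1)/t+o(1)}$, which is smaller when $s>t$. In the first remaining case, $s=t+1$, the two exponents are $t$ and $t+1$. We show that neither is correct if $t\ge3$.

\begin{theorem}\label{th:Density}
For every fixed $t\ge2$, it holds as $k\to\infty$ that
\[
\er_{t+1}(\B_{k,t})=k^{-(t-1)-\frac{t}{t-1}h_{t-1}+o(1)}.
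\]
\end{theorem}

For example, if every $k$ vertices of a large graph span a triangle then the least possible density of $K_4$ is $k^{-17/4+o(1)}$. For large $t$ the exponent is $t+\ln t+O(1)$.

The question of when $\ER_s(n,\B_{k,t})$ vanishes is the Erd\H os--Rogers problem~\cite{ErdosRogers}. For $s=t+1$ the threshold is $n=k^{2+o(1)}$, by the results of Wolfovitz~\cite{Wolfovitz} and of Dudek, Retter and R\"odl~\cite{DRR}. See Mubayi and Verstra\"ete~\cite{MV1} and Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} for sharper estimates. Our second result gives the number of $(t+1)$-cliques that are forced above the threshold. For a real $\nu\ge2$, let $\beta_t(\nu)$ be the least real $\beta$ such that
\begin{equation}\label{eq:beta}
\sum_{j=1}^{t-1}\min\{\beta+h_{t-1}-h_{t-j},\ \nu-1\}=t-1.
\end{equation}
An explicit formula is given in Section~\ref{se:Cons}.

\begin{theorem}\label{th:AllN}
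For every $t\ge2$ there is $c>0$ such that, for all $k\ge t$ and $n\ge16k^2$, we have with $\beta:=\beta_t(\log_kn)$ that
\[
c\,n^{t+1}k^{1-t-t\beta}\le \ER_{t+1}(n,\B_{k,t})\le n^{t+1}k^{1-t-t\beta+o(1)},
\]
where the $o(1)$-term tends to $0$ as $k\to\infty$, uniformly in $n$.
\end{theorem}

Our methods also apply to larger cliques, although in general they no longer give the exact exponent. Fix $t\ge2$. Put $\alpha^+(s):=s-1$ for $2\le s\le t$. For $s>t$, define
\begin{align}
\alpha^+(s)&:=s-1+\frac{(s-1)(s-t)}{t-1}\sum_{i=s-t+1}^{s-1}\frac{\alpha^+(i)}{i(i-1)},\label{eq:plus}\\
\alpha^-(s)&:=s-1+\frac{(s-1)(s-t)}{t-1}\sum_{i=s-t+1}^{s-1}\frac1i.\label{eq:minus}
\end{align}

\begin{theorem}\label{th:AllS}
For all fixed $s>t\ge2$ there is $c>0$ such that, as $k\to\infty$,
\[
c\,k^{-\alpha^+(s)}\le\er_s(\B_{k,t})\le k^{-\max\{\alpha^-(s),\,s(s-1)/t\}+o(1)}.
\]
\end{theorem}

Since $\alpha^+(t+1)=\alpha^-(t+1)=t-1+\frac t{t-1}h_{t-1}$, Theorem~\ref{th:Density} is the case $s=t+1$ of Theorem~\ref{th:AllS}.

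The lower bounds come from counting in the common neighbourhoods of cliques, an approach used in \cite{BM,Post} and, for the Erd\H os--Rogers problem, by Sudakov~\cite{Sudakov}. The main work is the construction, which builds on two descendants of the constructions of Behrend~\cite{Behrend} and Ruzsa and Szemer\'edi~\cite{RS}. One is the triangle-free system of points and lines of Erd\H os, Frankl and R\"odl~\cite{EFR}. The idea of placing independent random graphs on its lines is taken from Mubayi and Verstra\"ete~\cite{MV2}; see \cite{DRR,KMV,Wolfovitz} for similar uses of other geometries. The other is a version of the graphs of Gowers and Janzer~\cite{GJ}, in which a few vertices of a clique determine the rest. We put a product of such graphs on every line and replace every point by a disjoint union of cliques. This lets us prescribe, separately for each $j$, how often a $j$-clique extends to a $(j+1)$-clique. For $s=t+1$ we can then make all steps of the lower bound tight at once.

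\section{Consequences of the main results}\label{se:Cons}

We start with the function $\beta_t$. The numbers $x_j:=\beta+h_{t-1}-h_{t-j}$ increase with $j$, so the left-hand side of~\eqref{eq:beta} equals
\begin{equation}\label{eq:minJ}
\min_{0\le J\le t-1}\big(x_1+\dots+x_J+(t-1-J)(\nu-1)\big).
\end{equation}
The term with $J=0$ is at least $t-1$. For $J\ge1$ we have $x_1+\dots+x_J=J\beta+J-1-(t-J)(h_{t-1}-h_{t-J})$. Hence
\begin{equation}\label{eq:betaMax}
\beta_t(\nu)=\max_{1\le J\le t-1}\frac{1+(t-J)(h_{t-1}-h_{t-J})-(t-1-J)(\nu-2)}{J}.
\end{equation}
Thus $\beta_t$ is continuous, piecewise linear and non-increasing. By~\eqref{eq:beta}, we have $\beta_t(2)=1$, while $\beta_t(\nu)=h_{t-1}/(t-1)$ for all $\nu\ge\frac t{t-1}h_{t-1}$.

For example, $\beta_3(\nu)=\max\{3-\nu,3/4\}$, so Theorem~\ref{th:AllN} gives
\begin{equation}\label{eq:43}
\ER_4(n,\B_{k,3})=k^{o(1)}\min\{n^7k^{-11},\ n^4k^{-17/4}\},\qquad\text{for }n\ge16k^2.
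\end{equation}
Solving for $k$ turns Theorem~\ref{th:AllN} into a statement about large $K_t$-free sets in graphs with few $(t+1)$-cliques. We state it for $t=3$.

\begin{corollary}\label{cr:Dual}
There is $c>0$ such that every $n$-vertex graph with at most $m$ copies of $K_4$, where $1\le m\le n^4$, has an induced triangle-free subgraph of order at least
\[
c\,\min\big\{n^{1/2},\ (n^7/m)^{1/11},\ (n^4/m)^{4/17}\big\}.
\]
If $m=n^x$ for a fixed $x\in[0,4)$ then this is best possible within a factor $n^{o(1)}$.
\end{corollary}

\begin{proof}
We may assume that $n\ge2$. If the largest induced triangle-free subgraph has $k-1$ vertices then the graph is $\B_{k,3}$-free. So either $16k^2>n$ or the lower bound of Theorem~\ref{th:AllN} applies. This proves the first claim.

For the second, let $k$ be the stated minimum multiplied by $n^\e$ and rounded up, where $\e>0$ is small. Then $n=k^{\nu+o(1)}$ for some $\nu\ne2$. If $\nu>2$ then $\ER_4(n,\B_{k,3})\le m$ for large $n$ by~\eqref{eq:43}. If $\nu<2$ then $\ER_4(n,\B_{k,3})=0$ for large $n$, by~\cite{Wolfovitz} or by Proposition~\ref{pr:Main} below with $\mu_1=\mu_2=\nu/2$.
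\end{proof}

Next, we compare the exponents in Theorem~\ref{th:AllS}.

\begin{lemma}\label{lm:Gap}
For $s>t\ge2$ we have $\alpha^+(s)\le s(s-1)/t+t/4$. If also $s\le2t$ then
\[
\alpha^+(s)-\alpha^-(s)\le\frac{9h_{2t}\,(s-t)^3}{t(t-1)}.
\]
\end{lemma}

\begin{proof}
Put $X(i):=\alpha^+(i)-i(i-1)/t$. For $i\le t$ we have $X(i)=(i-1)(t-i)/t\le t/4$. For $s>t$, the recurrence~\eqref{eq:plus} becomes
\[
X(s)=\frac{(s-1)(s-t)}{t-1}\sum_{i=s-t+1}^{s-1}\frac{X(i)}{i(i-1)}.
\]
The coefficients on the right are positive and sum to $1$, so the first claim follows by induction.

In particular, $\alpha^+(i)\le3(i-1)$ for $i\le2t$. Substituting this into~\eqref{eq:plus}, we get for $t<i<s\le2t$ that
\[
\frac{\alpha^+(i)}{i(i-1)}-\frac1i\le\frac{3h_{2t}(s-t)}{t(t-1)}.
\]
The left-hand side vanishes for $i\le t$. Now subtract~\eqref{eq:minus} from~\eqref{eq:plus} and use $s-1\le3(t-1)$.
\end{proof}

So the ratio of the two exponents in Theorem~\ref{th:AllS} tends to $1$ if $s/t\to1$ or $s/t\to\infty$. Their difference tends to $0$ if $t\to\infty$ and $s-t\le t^{2/3-\e}$ for a fixed $\e>0$. Table~\ref{ta:1} lists some values.

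\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
\hline
$(s,t)$ & Disjoint cliques & Random graphs & Theorem~\ref{th:AllS}\\
\hline
$(3,2)$ & $2$ & $3$ & $3$\\
$(4,3)$ & $3$ & $4$ & $17/4$\\
$(5,4)$ & $4$ & $5$ & $49/9$\\
$(6,5)$ & $5$ & $6$ & $317/48$\\
$(5,3)$ & $4$ & $20/3$ & between $20/3$ and $27/4$\\
$(12,10)$ & $11$ & $13.2$ & between $14.71$ and $14.77$
\end{tabular}
\caption{Exponents $\alpha$ for which the $s$-clique density is $k^{-\alpha+o(1)}$.}
\label{ta:1}
\end{table}

\section{Proofs}

Implicit constants may depend on $s$, $t$ and the fixed exponents, but not on $k$ or $n$. We begin with the lower bounds. For a graph $G$, let $N_j:=j!\,P(K_j,G)$ be the number of its ordered $j$-cliques, and let $d(C)$ be the number of common neighbours of a clique $C$.

\begin{lemma}\label{lm:Super}
If $1\le i\le t$ then every $\B_{k,t}$-free graph on $m\ge2k$ vertices has at least $k\,(m/2k)^i$ copies of $K_i$.
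\end{lemma}

\begin{proof}
Every $2k$-set spans more than $k$ copies of $K_i$, as otherwise we could delete $k$ of its vertices and leave a $k$-set with no $K_i$. By averaging, the graph has at least $k\binom mi/\binom{2k}i\ge k(m/2k)^i$ copies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:AllS}]
We show by induction on $s\ge2$ that $\er_s(\B_{k,t})=\Omega(k^{-\alpha^+(s)})$. For $s\le t$ this follows from Lemma~\ref{lm:Super}, so let $s>t$.

Fix $k$. Take a sequence of extremal graphs of order $n\to\infty$ along which each $N_j/n^j$, for $j\le s$, tends to a limit $\tau_j$. Then $\tau_1=1$ and $\tau_s=\er_s(\B_{k,t})$. Also, $\tau_j\ge2^{-j}k^{1-j}$ for $j\le t$ by Lemma~\ref{lm:Super}.

Let $1\le j\le t-1$ and $i:=s-j\ge2$. The common neighbourhood of an ordered $j$-clique $C$ is $\B_{k,t}$-free, so it contains at least $\er_i(\B_{k,t})\,d(C)^i-o(n^i)$ ordered $i$-cliques. Since $\sum_Cd(C)=N_{j+1}$, H\"older's inequality gives
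\[
\tau_s\ge\er_i(\B_{k,t})\,\frac{\tau_{j+1}^{\,i}}{\tau_j^{\,i-1}}.
\]
Raise this to the power $\frac1{i(i-1)}$ and multiply over $j$. The product telescopes to
\[
\tau_s^{\frac{t-1}{(s-1)(s-t)}}\ge\tau_t^{\frac1{s-t}}\prod_{i=s-t+1}^{s-1}\er_i(\B_{k,t})^{\frac1{i(i-1)}}.
\]
The claim follows from $\tau_t\ge2^{-t}k^{1-t}$, the induction hypothesis and~\eqref{eq:plus}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:AllN}]
Let $G$ be a $\B_{k,t}$-free graph of order $n=k^\nu\ge16k^2$. Define $\theta\ge0$ by $N_{t+1}=\theta^tn^{t+1}k^{1-t-t\beta}$. We have to show that $\theta=\Omega(1)$. Let $x_j:=\beta+h_{t-1}-h_{t-j}$. Since $x_1=\beta$ and $x_j-x_{j-1}=1/(t+1-j)$, we have
\begin{equation}\label{eq:Identity}
x_1+\dots+x_{j-1}+(t+1-j)x_j+t-j=t\beta+t-1,\qquad\text{for }1\le j\le t-1.
\end{equation}

Call a clique $C$ \emph{rich} if $d(C)\ge2k$. The empty clique is rich, as is every subset of a rich clique. Let $R_j$ count the ordered $j$-cliques whose first $j-1$ vertices form a rich clique. Then $R_1=n$. There are at most $R_j$ rich ordered $j$-cliques $C$, and the sum of $d(C)$ over them is $R_{j+1}$. Apply Lemma~\ref{lm:Super} with $i=t+1-j$ to their common neighbourhoods. By H\"older's inequality,
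\[
R_{j+1}^{\,t+1-j}\le R_j^{\,t-j}\sum_{C}d(C)^{t+1-j}\le2^tk^{t-j}R_j^{\,t-j}N_{t+1},\qquad\text{for }1\le j\le t-1.
\]
Using~\eqref{eq:Identity} and $t+(j-1)(t-j)=j(t+1-j)$, we obtain by induction on $j$ that
\begin{equation}\label{eq:R}
R_{j+1}=O\big(\theta^j\,n^{j+1}\,k^{-(x_1+\dots+x_j)}\big).
\end{equation}

Classify the ordered $t$-cliques by the largest $j\le t-1$ such that their first $j$ vertices form a rich clique. There are at most $R_{j+1}$ choices for the first $j+1$ vertices and fewer than $2k$ choices for each later one. Thus
\[
2^{-t}n^tk^{1-t}\le N_t\le n(2k)^{t-1}+\sum_{j=1}^{t-1}R_{j+1}(2k)^{t-1-j}.
\]
As $n\ge16k^2$, the term $n(2k)^{t-1}$ is at most half of the left-hand side. The minimum in~\eqref{eq:minJ} equals $t-1$, so by~\eqref{eq:R} the $j$-th summand is $O(\theta^jn^tk^{1-t})$. Hence $\theta=\Omega(1)$.
\end{proof}

Our upper bounds, apart from the one given by random graphs, are derived from the following result. Informally, $k^{-\mu_j}$ is the proportion of vertices that extend a typical $j$-clique in the graph that we construct.

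\begin{proposition}\label{pr:Main}
Fix integers $s>t\ge2$ and reals $\nu>0$ and $0<\mu_1\le\dots\le\mu_{t-1}$ with $\mu_1+\dots+\mu_{t-1}<t-1$. Let $J$ be the number of indices $j$ with $\mu_j\le\nu-1$, and put
\[
a_j:=\mu_1+\dots+\mu_{j-1}+(s-j)\mu_j+s-j-1.
\]
If $k\to\infty$ and $n=k^{\nu+o(1)}$ then, for $J\ge1$,
\[
\ER_s(n,\B_{k,t})\le n^sk^{-\min\{a_1,\dots,a_J\}+o(1)},
\]
while for $J=0$ we have $\ER_s(n,\B_{k,t})=0$ for all large $k$.
\end{proposition}

We need two lemmas. The first is essentially the dual form of a construction from~\cite{EFR}; we include the short proof.

\begin{lemma}\label{lm:Lines}
Let $b\to\infty$ and let $D=b^{o(1)}$ be a positive integer. There are a set $A$ of $b^{2+o(1)}$ \emph{points} and an indexed family $\cL$ of $b^{1+o(1)}$ subsets of $A$, called \emph{lines}, such that
\begin{enumerate}[(a)]
\item every line has at most $b$ points, and every point is on exactly $D$ lines;
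\item two distinct points are on at most one common line;
\item if $T\subseteq A$, $|T|\ge2$, and every two points of $T$ are on a common line then $T$ is contained in a line.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=\lceil(\ln b/\ln(2D))^{1/2}\rceil$ and $Q:=\lfloor b^{1/d}\rfloor$. Then $d\to\infty$, $(2D)^d=b^{o(1)}$ and $2^{-d}b\le Q^d\le b$. The squared Euclidean norm takes at most $dQ^2=b^{o(1)}$ values on $[Q]^d$. So there is a set $Y\subseteq[Q]^d$ of $b^{1+o(1)}$ vectors of equal norm. Put $A:=[Q]^d\times Y$. For each \emph{direction} $i\in[D]$ and each $z\in[DQ]^d$, take the line
\[
\{(x,y)\in A: x+iy=z\}.
\]
The sizes of $A$ and $\cL$ are as claimed, and (a) and (b) are immediate.

By (b), it is enough to prove (c) for three distinct points $(x_1,y_1)$, $(x_2,y_2)$ and $(x_3,y_3)$. Let the pairs $12$, $23$ and $31$ be on lines with directions $i$, $j$ and $\ell$ respectively. If two of these directions are equal then the corresponding lines, which share a point, coincide and we are done. Otherwise, adding the three defining equations gives
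\[
(i-\ell)y_1+(j-i)y_2+(\ell-j)y_3=0,
\]
where the coefficients are non-zero and sum to $0$. So one of the vectors is a convex combination of the other two, with positive weights. As they have equal norms, $y_1=y_2=y_3$. But then $x_1=x_2$, a contradiction.
\end{proof}

Fix $\mu_1,\dots,\mu_{t-1}$ as in Proposition~\ref{pr:Main}, and fix $\delta>0$ such that their average is at most $1-\delta$. Since the sequence is non-decreasing,
\begin{equation}\label{eq:Average}
\mu_1+\dots+\mu_j\le j(1-\delta),\qquad\text{for }0\le j\le t-1.
\end{equation}
Put $\gamma_r:=\mu_r-\mu_{r-1}\ge0$ for $2\le r\le t-1$. The second lemma provides the graph that we place on each line.

\begin{lemma}\label{lm:Gamma}
As $k\to\infty$, there are sets $Z_r$ of size $k^{\gamma_r+o(1)}$ for $2\le r\le t-1$, a real $1\le\phi\le k^{o(1)}$, and a graph $\Gamma$ on $[t]\times Z$, where $Z:=Z_2\times\dots\times Z_{t-1}$, with the following properties. Here we call $i$ the \emph{side} and $z_r$ the \emph{$r$-coordinate} of a vertex $(i,z)$.
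\begin{enumerate}[(a)]
\item Adjacent vertices have different sides.
\item For $2\le r\le t-1$, the $r$-coordinate of any vertex of an $(r+1)$-clique is determined by its side together with the sides and the $r$-coordinates of the other $r$ vertices.
\item Let $U_0,\dots,U_{t-1}$ be disjoint sets of size $m\ge k^{1-\mu_1-\delta}$ whose elements receive independent uniformly random labels from $[t]\times Z$. Then, with probability at least $1-e^{-m/\phi}$, the labels of some tuple in $U_0\times\dots\times U_{t-1}$ form a $t$-clique in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(If $t=2$ then all products over $r$ below are empty, $Z$ has one element and $\Gamma$ is an edge.) Let $d:=\lceil\sqrt{\ln k}\,\rceil$, $Q_r:=\lceil k^{\gamma_r/d}\rceil$ and $Z_r:=[t^tQ_r]^d$. Then $Q_r=k^{o(1)}$, while both $Q_r^d$ and $|Z_r|$ are $k^{\gamma_r+o(1)}$.

Consider the $Q_r^{rd}$ vector-valued polynomials $p$ of degree less than $r$ with coefficients in $[Q_r]^d$. They map $[t]$ into $Z_r$ and are determined by their values at any $r$ elements of $[t]$. The Gram matrix $(\langle p(i),p(i')\rangle)_{i,i'\in[t]}$ takes at most $(d\,t^{2t}Q_r^2)^{t^2}=k^{o(1)}$ values. So we can choose a set $\mathcal P_r$ of $k^{r\gamma_r+o(1)}$ such polynomials with a common Gram matrix $g^r$. Join $(i,z)$ and $(i',z')$ in $\Gamma$ if $i\ne i'$ and, for every $r$,
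\[
\langle z_r,z_r\rangle=g^r_{ii},\qquad\langle z_r,z'_r\rangle=g^r_{ii'},\qquad\langle z'_r,z'_r\rangle=g^r_{i'i'}.
\]
Then (a) holds.

To prove (b), let $(i_0,z^0),\dots,(i_r,z^r)$ form a clique. By Lagrange interpolation there are reals $c_1,\dots,c_r$, depending only on $i_0,\dots,i_r$, such that $p(i_0)=\sum_{a=1}^rc_ap(i_a)$ for every $p$ of degree less than $r$. Take any $p\in\mathcal P_r$. The vectors $z^0_r,\dots,z^r_r$ have the same Gram matrix as $p(i_0),\dots,p(i_r)$. Hence
\[
\Big\|z^0_r-\sum_{a=1}^rc_az^a_r\Big\|^2=\Big\|p(i_0)-\sum_{a=1}^rc_ap(i_a)\Big\|^2=0,
\]
as required.

It remains to prove (c). Call a tuple $(u_0,\dots,u_{t-1})\in U_0\times\dots\times U_{t-1}$ \emph{special} if there are $p_r\in\mathcal P_r$ such that each $u_i$ has label $(i,(p_r(i))_r)$. The labels of a special tuple form a clique. A given tuple is special with probability
\[
\pi:=t^{-t}\prod_r\frac{|\mathcal P_r|}{|Z_r|^t}=k^{o(1)}\prod_r|Z_r|^{r-t}.
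\]
Suppose that the labels of $a\ge1$ of its entries are given. In a special tuple, any $r$ of the $r$-coordinates determine the others. So the conditional probability of being special is at most
\[
\prod_r|Z_r|^{\max\{a,r\}-t}=\pi\,k^{\sum_{r=2}^{a-1}(a-r)\gamma_r+o(1)}\le\pi\,m^{a-1}k^{o(1)}.
\]
Here we used that, by~\eqref{eq:Average},
\[
\sum_{r=2}^{a-1}(a-r)\gamma_r=\sum_{j=1}^{a-1}(\mu_j-\mu_1)\le(a-1)(1-\mu_1-\delta).
\]
Note that the $o(1)$-terms do not depend on $m$.

Let $X$ be the number of special tuples, so $\E X=m^t\pi$. Let $X'$ be the number of ordered pairs of special tuples, possibly equal, that share an entry. At most $2^tm^{2t-a}$ pairs of tuples share exactly $a$ entries, so $\E X'\le m^{2t-1}\pi^2k^{o(1)}$. Let $W$ be the maximum number of pairwise disjoint special tuples. Tur\'an's theorem, applied to the intersection graph of the special tuples, gives $WX'\ge X^2$. By the Cauchy--Schwarz inequality,
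\[
\E W\ge\frac{(\E X)^2}{\E X'}\ge m\,k^{-o(1)}.
\]
Changing one of the $tm$ labels changes $W$ by at most $1$. The bounded differences inequality~\cite{McDiarmid} states that such a function of $N$ independent variables is at most $\E W-x$ with probability at most $e^{-2x^2/N}$, for every $x\ge0$. So $W=0$ has probability at most $\exp(-2(\E W)^2/(tm))$. This is at most $e^{-m/\phi}$ for some $\phi=k^{o(1)}$ that does not depend on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Main}]
Take $\Gamma$, $Z$ and $\phi$ from Lemma~\ref{lm:Gamma}. Apply Lemma~\ref{lm:Lines} with $b:=k^{\mu_1}$ and $D:=\lceil\phi\ln^2k\rceil$. Since $\mu_1\le1-\delta$, we have
\[
w:=\lfloor k/|\cL|\rfloor=k^{1-\mu_1+o(1)}.
\]
Call the elements of $A\times[w]$ \emph{cells}. Thus every point has $w$ cells, and there are $k^{1+\mu_1+o(1)}$ cells in total. Take a set $V$ of $2n$ vertices and make the following choices, uniformly and independently.
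\begin{itemize}
\item Every vertex chooses a cell (and thereby a point).
\item For every line $L$, every cell chooses a side in $[t]$.
\item For every line $L$, every vertex $v$ chooses a vector $z_L(v)\in Z$.
\end{itemize}
The \emph{$L$-label} of $v$ is the vertex $(i,z_L(v))$ of $\Gamma$, where $i$ is the side chosen for $L$ by the cell of $v$. Define a graph $G$ on $V$ as follows. Two vertices at the same point are adjacent exactly when they are in the same cell. Two vertices at different points are adjacent exactly when these points are on a common line $L$ and the two $L$-labels are adjacent in $\Gamma$.

\medskip\noindent\textbf{Claim 1.} \emph{The graph $G$ is $\B_{k,t}$-free with probability $1-o(1)$.}\smallskip

Condition on the cells of all vertices. A $k$-set with $t$ vertices in one cell spans a $t$-clique. Any other $k$-set contains a set $S$ of $q:=\lceil k/t\rceil$ vertices in distinct cells. Fix such a set $S$. The $L$-labels of $v$, over all $L\in\cL$ and $v\in S$, are independent and uniform. Also, at most $w$ vertices of $S$ are at any one point.

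Let $S_L$ consist of the vertices of $S$ whose points are on $L$. Then $\sum_L|S_L|=Dq$. Call $L$ \emph{full} if $|S_L|\ge Dq/(2|\cL|)$. The full lines contribute at least $Dq/2$ to this sum. For large $k$ we have $D\ge4t^2$, so every full line satisfies
\[
x_L:=\frac{|S_L|}{2t}\ge\frac{Dk}{4t^2|\cL|}\ge w\ge k^{1-\mu_1-\delta}.
\]
Choose greedily $t$ disjoint sets of points of $L$, each carrying at least $x_L$ and fewer than $x_L+w\le2x_L$ vertices of $S$. This gives sets $U_0,\dots,U_{t-1}\subseteq S_L$ of size $\lceil x_L\rceil$ such that vertices in different sets are at different points. By Lemma~\ref{lm:Gamma}(c), their $L$-labels produce a $t$-clique of $G$ with probability at least $1-e^{-x_L/\phi}$. These events are independent for different lines. So $S$ spans no $t$-clique with probability at most
\[
\exp\Big(-\frac{Dq}{4t\phi}\Big)\le\exp\Big(-\frac{q\ln^2k}{4t}\Big).
\]
There are at most $(2n)^q=e^{O(q\ln k)}$ choices of $S$, so the claim follows by the union bound.

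\medskip
Now consider an $s$-clique of $G$. Split it into \emph{groups} according to the points of its vertices, and say that it has \emph{type $j$} if there are $j+1$ groups. Every group lies in a single cell. If $j\ge1$ then, by Lemma~\ref{lm:Lines}, all $j+1$ points are on one line $L$, and vertices from different groups have adjacent $L$-labels. In particular, $j\le t-1$ by Lemma~\ref{lm:Gamma}(a).

\medskip\noindent\textbf{Claim 2.} \emph{A given $s$-set is a clique of type $j\ge1$ with probability at most $k^{-a_j+o(1)}$, and of type $0$ with probability at most $k^{-a_1+o(1)}$.}\smallskip

For type $0$ the probability is $k^{-(s-1)(1+\mu_1)+o(1)}$, and $(s-1)(1+\mu_1)=a_1+1$. Let $j\ge1$. There are $O(1)$ partitions into groups, $k^{\mu_1+o(1)}$ choices of $L$, and at most $(bw)^{j+1}=k^{j+1+o(1)}$ choices of cells on $L$ for the groups. The $s$ vertices choose the prescribed cells with probability $k^{-s(1+\mu_1)+o(1)}$.

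Condition on this event and on all sides. Pick a representative of each group, and let $2\le r\le j$. If the $s$-set is a clique then, by Lemma~\ref{lm:Gamma}(b), the $r$-coordinates of the $L$-labels of the first $r$ representatives determine those of all representatives. These in turn determine the $r$-coordinates of all $s$ vertices, because each vertex forms a clique with $r$ representatives of other groups. So the conditional probability of getting a clique is at most $\prod_{r=2}^j|Z_r|^{r-s}$. Altogether, the probability is at most $k^{-a+o(1)}$, where
\[
a=(s-1)\mu_1+(s-j-1)+\sum_{r=2}^j(s-r)\gamma_r=a_j.
\]
This proves the claim.

\medskip\noindent\textbf{Claim 3.} \emph{With probability $1-o(1)$, we can delete at most $n$ vertices so that no $s$-clique of type greater than $J$ remains, and so that no $s$-clique at all remains if $J=0$.}\smallskip

We may assume that $J<t-1$, so $\mu_{J+1}>\nu-1$. Call two distinct vertices $u$ and $v$ \emph{clones} if they are in the same cell and, for some line $L$ through their point, $z_L(u)$ and $z_L(v)$ have the same $r$-coordinate for every $2\le r\le J+1$. The expected number of pairs of clones is at most
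\[
(2n)^2\,k^{-1-\mu_1+o(1)}\,D\prod_{r=2}^{J+1}|Z_r|^{-1}=n\,k^{\nu-1-\mu_{J+1}+o(1)}=o(n).
\]
So, with probability $1-o(1)$, we can destroy all these pairs by deleting at most $n$ vertices.

Take an $s$-clique of type $j\ge J+1$, with line $L$. As $s>t\ge j+1$, some group contains two vertices. They are in the same cell, so their $L$-labels have the same side. Both are adjacent to the representatives of the other $j$ groups. By Lemma~\ref{lm:Gamma}(b), their $L$-labels have the same $r$-coordinate for every $2\le r\le j$. Thus they are clones. If $J=0$ then any two vertices in one cell are clones, so the cliques of type $0$ are destroyed too. This proves the claim.

\medskip
If $J\ge1$ then, by Claim~2 and Markov's inequality, with probability at least $1/2$ there are at most $n^sk^{-\min\{a_1,\dots,a_J\}+o(1)}$ $s$-cliques of types $0,\dots,J$. Choose an outcome for which this bound (when $J\ge1$) and the conclusions of Claims~1 and~3 hold. After the deletion, any $n$ of the remaining vertices induce the required graph.
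\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:AllS}]
Let $H$ be a $\B_{k',t}$-free graph of order $m$, where $k':=\lfloor k/t\rfloor$. Every expansion of $H$ is $\B_{k,t}$-free, since a $k$-set either has $t$ vertices in one part or meets at least $k'$ parts. Taking large parts of equal size, we get
\begin{equation}\label{eq:Expand}
\er_s(\B_{k,t})\le\frac{s!\,\ER_s(m,\B_{k',t})}{m^s}+\frac{s^2}m.
\end{equation}
We use this with $m=k^\nu$ for a large fixed integer $\nu$, so that the last term is negligible. Let $\e>0$ be small.

Define
\[
\mu_1:=\frac{1+(s-t)(h_{s-2}-h_{s-t})}{t-1}-\e,\qquad\mu_j:=\mu_{j-1}+\frac1{s-j}\quad\text{for }2\le j\le t-1.
\]
Then
\[
\sum_{j=1}^{t-1}\mu_j=(t-1)\mu_1+\sum_{r=2}^{t-1}\frac{t-r}{s-r}=(t-1)(1-\e).
\]
For any parameters in Proposition~\ref{pr:Main}, we have
\begin{equation}\label{eq:Diff}
a_j-a_{j-1}=(s-j)(\mu_j-\mu_{j-1})-1.
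\end{equation}
So here every $a_j$ equals $a_1=(s-1)\mu_1+s-2=\alpha^-(s)-(s-1)\e$. Proposition~\ref{pr:Main}, with $k'$ in place of $k$, and~\eqref{eq:Expand} give $\er_s(\B_{k,t})\le k^{-\alpha^-(s)+(s-1)\e+o(1)}$.

For the other bound, take the random graph $G(m,p)$ with $p:=k^{-2/t+\e}$. By Janson's inequality (see \cite[Theorem~3.9]{JLR}), a given $k'$-set spans no $t$-clique with probability at most
\[
\exp\Big(-\Omega\big(\min_{2\le i\le t}k^ip^{\binom i2}\big)\Big)\le\exp\big(-\Omega(k^{1+\e})\big),
\]
because $i-i(i-1)/t\ge1$ for $2\le i\le t$. So this graph is $\B_{k',t}$-free with probability $1-o(1)$. With probability at least $1/2$ it has at most $2\binom msp^{\binom s2}$ copies of $K_s$. Now~\eqref{eq:Expand} gives $\er_s(\B_{k,t})=O(k^{-s(s-1)/t+\binom s2\e})$. As $\e$ was arbitrary, Theorem~\ref{th:AllS}, and with it Theorem~\ref{th:Density}, is proved.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:AllN}]
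By passing to subsequences, it is enough to consider pairs $(k,n)$ such that $k\to\infty$ and $\log_kn$ tends to some $\nu\in[2,\infty]$. If $\nu=\infty$ then eventually $\beta=h_{t-1}/(t-1)$. In this case the bound follows from Theorem~\ref{th:Density}, since $\ER_{t+1}(n,\B_{k,t})\le\er_{t+1}(\B_{k,t})\binom n{t+1}$.

Let $\nu<\infty$. By the continuity of $\beta_t$, we may replace $\beta$ by $\beta_t(\nu)$. Note that $0<\beta\le1\le\nu-1$. For small $\e>0$, put
\[
\mu_j:=\min\{\beta+h_{t-1}-h_{t-j}-t\e,\ \nu-1+\e\},\qquad\text{for }1\le j\le t-1.
\]
This sequence is positive and non-decreasing. Compared with the terms of~\eqref{eq:beta}, its first term $\mu_1=\beta-t\e$ is smaller by $t\e$, and each other term is larger by at most $\e$. So its sum is less than $t-1$, and Proposition~\ref{pr:Main} applies with $s=t+1$ and $J\ge1$.

For $j\le J$ we have $\mu_j\le\nu-1$, so $\mu_j$ is the first expression in the minimum. Hence $\mu_j-\mu_{j-1}=1/(t+1-j)$ for $2\le j\le J$. By~\eqref{eq:Diff},
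\[
a_1=\dots=a_J=t(\beta-t\e)+t-1.
\]
Thus $\ER_{t+1}(n,\B_{k,t})\le n^{t+1}k^{1-t-t\beta+t^2\e+o(1)}$. As $\e$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

We have not determined the exponent when $t\ge3$ and $s\ge t+2$. The first open case is $(s,t)=(5,3)$, where our bounds are $20/3$ and $27/4$. The gap between $\alpha^-$ and $\alpha^+$ has a simple source. Our construction puts a disjoint union of cliques at each point. Within a constant factor this minimises the density of $K_i$ for $i\le t$, but not for $i>t$, whereas the lower bound for $s\ge t+2$ counts cliques of order greater than $t$ in common neighbourhoods.

The lower bounds in Theorems~\ref{th:AllN} and~\ref{th:AllS} have no $k^{o(1)}$ factor. In the upper bounds this factor comes mainly from the two uses of Behrend's method. It would be interesting to know whether $\er_{t+1}(\B_{k,t})$ is within a power of $\ln k$ of $k^{-\alpha^+(t+1)}$ for every $t$.

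\end{document}
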